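\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\term}[1]{\textit{\textbf{#1}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\def\iA{\mathcal A}
\def\iG{\mathcal G}
\def\iS{\mathscr S}
\def\Rplus{\overline{\mathbb R^+}}
\DeclareMathOperator{\Range}{Range}
\DeclareMathOperator{\minrank}{min\,rank}

\begin{document}

\title[Perron--Frobenius theorem for semigroups]{A short proof of the
Perron--Frobenius theorem for irreducible semigroups on Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{irreducible semigroup, positive operator, minimal rank, extremal vector}
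\subjclass[2020]{Primary: 47D03. Secondary: 47B65, 47A15.}

\begin{abstract}
  Gao and Troitsky extended the Perron--Frobenius theorem to ideal
  irreducible semigroups of positive operators on a Banach lattice. If
  such a semigroup is commutative and contains a non-zero compact
  operator or a peripherally Riesz operator, then, up to scalar
  factors, its members permute finitely many disjoint positive
  vectors. The same holds for an $\Rplus$-closed irreducible semigroup
  of finite minimal rank whose projections of that rank share a
  range. We give a short, self-contained proof of both statements. The
  vectors are obtained as the orbit of an extremal vector under a
  compact group of matrices. The proof uses neither the theorems of
  Turovskii and Drnov\v sek, nor Jordan forms, nor the structure
  theory of positive projections.
\end{abstract}

\maketitle

\section{Introduction}

By the Perron--Frobenius theorem, an irreducible non-negative matrix
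of spectral radius one cyclically permutes a family of disjoint
positive vectors, and these vectors span its peripheral spectral
subspace. Radjavi \cite{Rad} and Radjavi and Rosenthal
\cite[Sections~5.2 and~8.7]{RR} found versions of this fact for
semigroups of matrices and of compact operators on $L_p$-spaces. Gao
and Troitsky \cite{GT} carried the theory over to all Banach lattices.

To describe their result, let $\iS$ be a semigroup of positive
operators on a real Banach lattice $X$. It is \term{ideal irreducible}
if $\{0\}$ and $X$ are its only invariant closed ideals. We write
$\Rplus\iS$ for the norm closure of $\{cS: c>0,\ S\in\iS\}$, and call
$\iS$ $\Rplus$\term{-closed} if $\iS=\Rplus\iS$. The least rank of a
non-zero member of $\iS$ is denoted by $\minrank\iS$. An operator $T$
is \term{peripherally Riesz} if its spectral radius $\rho(T)$ is
non-zero and $\{\lambda\in\sigma(T):\abs{\lambda}=\rho(T)\}$ is a
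spectral set with finite-dimensional spectral subspace. Other
terminology is as in \cite{AA}; in particular, $x>0$ means that
$x\ge0$ and $x\ne0$.

The main theorem of \cite{GT} (Theorem~5.7 there) concerns an
$\Rplus$-closed ideal irreducible semigroup with
$r=\minrank\iS<\infty$ whose projections of rank $r$ have a common
range. It provides $r$ disjoint positive vectors which each member of
$\iS$ permutes up to a scalar factor. It is also shown in \cite{GT}
that these hypotheses hold for $\Rplus\iS$ when $\iS$ is commutative,
is ideal irreducible, and contains a non-zero compact operator or a
peripherally Riesz operator.

The proof in \cite{GT} begins by classifying limits of scaled powers
by means of the Jordan form. It then obtains projections from Drnov\v
sek's theorem \cite{Drn} on semigroups of compact quasinilpotent
positive operators, which rests on Turovskii's theorem \cite{Tur}.
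Finally, it makes the range of a projection into a vector lattice,
identifies this lattice with $\mathbb R^r$, and rescales a group of
weighted permutation matrices. Gao \cite[Theorem~3.1]{Gao} uses the
same tools for a related theorem on a compact operator with an
irreducible super-commutant. Gl\"uck and Haase \cite{GH} reduce
certain bounded commutative semigroups to compact groups on atomic
lattices by way of the Jacobs--de~Leeuw--Glicksberg theory.

Our proof needs none of these tools, owing to two observations. First,
for an operator $T$ of minimal rank, the mere fact that $TAT\ne0$ for
some $A\in\iS\cup\{I\}$ yields both a compact group on $\Range T$ and
a projection onto it, once we normalize by the determinant in place of
the spectral radius. Second, irreducibility directly forces
non-proportional extremal vectors of the common range to be disjoint
in $X$, so we never have to make that range into a lattice. Apart from
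basic facts on Banach lattices and spectral projections, we quote only
two textbook results:
\begin{itemize}
\item (Minkowski) a closed convex cone in a finite-dimensional space
  which contains no line is generated by its extreme rays
  \cite[Theorem~18.5]{Roc};
\item (Riesz) a compact operator with non-zero spectral radius is
  peripherally Riesz \cite[Chapter~7]{AA}.
\end{itemize}

Several ideas are borrowed. The strategy of studying the operators of
minimal rank in the $\Rplus$-closure, and the group they induce, comes
from \cite{Rad,RR}; Lemma~\ref{group} is a variant of results found
there and in \cite{GT}. Normalizing vectors along an orbit goes back at
least to \cite[Lemma~5.1.11]{RR}. Lemma~\ref{irr} is standard.
Lemma~\ref{compact} is a known extension of de~Pagter's theorem
\cite{dP}, see \cite{AAB,Drn,Gao}. We prove it by de~Pagter's lattice
version of Hilden's argument \cite{Mic}.

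Section~\ref{sec:finite} supplies operators of finite rank; it is
needed only for commutative semigroups. In Section~\ref{sec:min} we
attach a compact group to each operator of minimal rank.
Section~\ref{sec:main} contains the main theorem and its commutative
form. In Section~\ref{sec:single} we recover the description in
\cite{GT} of the semigroup generated by one operator.

\section{Compact and peripherally Riesz operators}
\label{sec:finite}

For a peripherally Riesz operator $T$ we write $X=X_1\oplus X_2$ for
the spectral decomposition in which $X_1$ corresponds to the
peripheral spectrum. This part of the spectrum is symmetric about the
real axis, so the decomposition is indeed one of the real space
$X$. We write $\Rplus T$ for $\Rplus\{T^n:n\ge1\}$.

\begin{lemma}\label{riesz}
  If $T$ is peripherally Riesz, then $\Rplus T$ contains a non-zero
  operator whose range lies in $X_1$.
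\end{lemma}

\begin{proof}
  Assume that $\rho(T)=1$, and let $E$ be the spectral projection onto
  $X_1$. Then $\norm{T^n}\ge1$ and $T^n(I-E)\to0$. Hence
  $T^nE/\norm{T^n}$ is a bounded sequence in the finite-dimensional
  space $EL(X)E$. Any of its cluster points is also a cluster point of
  $T^n/\norm{T^n}$, so it has norm one and belongs to $\Rplus T$.
\end{proof}

\begin{lemma}\label{compact}
  If a compact operator $K>0$ commutes with every member of an ideal
  irreducible semigroup $\iS$ of positive operators, then $\rho(K)>0$.
\end{lemma}

\begin{proof}
  Choose $e>0$ with $\delta:=\norm{Ke}-\norm{K}>0$, and put
  $V=\{x\in X_+:\norm{e-x}\le1\}$. Since $\norm{Kx}\ge\delta$ on $V$,
  the set $D=\overline{K(V)}$ is a compact subset of
  $X_+\setminus\{0\}$.

  Let $\iA$ be the set of non-negative linear combinations of members
  of $\iS\cup\{I\}$. For $y\in D$, the ideal
  $\{z:\abs{z}\le Ay\text{ for some }A\in\iA\}$ is non-zero and
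  $\iS$-invariant, hence dense. As $\abs{z}\le Ay$ implies
  $(e-Ay)^+\le\abs{e-z}$, the open sets
  \[
    \bigl\{y\in X:\norm{(e-Ay)^+}<1\bigr\},\qquad A\in\iA,
  \]
  cover $D$. Adding the operators from a finite subcover, we get a
  single $A\in\iA$ with $\norm{(e-Ay)^+}<1$ for all $y\in D$. Thus
  \[
    f(x):=e\wedge AKx=e-(e-AKx)^+
  \]
  maps $V$ into $V$. By induction, $0\le f^n(e)\le(AK)^ne=A^nK^ne$, so
  \[
    \delta\le\norm{Kf^n(e)}\le\norm{K}\,\norm{A}^n\,\norm{K^n}\,\norm{e}
  \]
  for all $n$. Taking $n$-th roots gives $\norm{A}\rho(K)\ge1$.
\end{proof}

\section{Operators of minimal rank in an irreducible semigroup}
\label{sec:min}

\textbf{In this section, $\iS$ is an $\Rplus$-closed ideal irreducible
  semigroup of positive operators on $X$, and $r=\minrank\iS$ is
  finite.} Put $\iS^1=\iS\cup\{I\}$.

\begin{lemma}\label{irr}
  Let $0\ne S\in\iS$. For each $x>0$ there is $A\in\iS^1$ with
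  $SAx\ne0$. Hence, for each non-zero $T\in\iS$ there is $A\in\iS^1$
  with $SAT\ne0$.
\end{lemma}

\begin{proof}
  The set $\{x: SA\abs{x}=0\text{ for all }A\in\iS^1\}$ is an
  invariant closed ideal. It is proper because $S\ne0$, so it is
  $\{0\}$. For the second claim, take $x>0$ in the range of $T$.
\end{proof}

Fix $T\in\iS$ of rank $r$, and let $Y=\Range T$. For each $S\in\iS$
with $SY=Y$, put
\[
  c(S)=\abs{\det S_{|Y}}^{1/r}
  \qquad\text{and}\qquad
  \widehat S=S_{|Y}/c(S).
\]
Let $\iG$ be the closure in $L(Y)$ of the set of all these operators
$\widehat S$.

\begin{lemma}\label{group}
  $\iG$ is a compact group, and $\iS$ contains a projection onto~$Y$.
\end{lemma}

\begin{proof}
  Choose $A\in\iS^1$ with $TAT\ne0$, and put $U=TA$. The subspace
  $UY=\Range TAT$ of $Y$ equals $Y$ by minimality of $r$. So $\iG$ is a
  non-empty closed semigroup, and $\abs{\det g}=1$ for all $g\in\iG$.
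  Since $\iS$ is $\Rplus$-closed, $gU\in\iS$ for all $g\in\iG$.

  Suppose that $g_n\in\iG$ and $\norm{g_n}\to\infty$. A subsequence of
  $g_n/\norm{g_n}$ converges to some $h$ with $\norm{h}=1$ and $\det
  h=0$. Then $hU\in\iS$ has rank strictly between $0$ and $r$, which is
  impossible. Hence $\iG$ is compact.

  Given $g\in\iG$, choose a convergent subsequence $(g^{n_j})$ with
  $n_{j+1}\ge n_j+2$. Its limit is invertible, so
  $g^{-1}=\lim_jg^{n_{j+1}-n_j-1}\in\iG$. Thus $\iG$ is a group.
  Finally, $c(U)^{-1}\widehat U^{-1}U$ belongs to $\iS$, maps $X$ into
  $Y$, and is the identity on $Y$.
\end{proof}

\section{Semigroups whose projections of minimal rank share a range}
\label{sec:main}

\begin{theorem}[\cite{GT}]\label{main}
  Let $\iS$ be an $\Rplus$-closed ideal irreducible semigroup of
  positive operators on $X$ with $r=\minrank\iS<\infty$. Suppose that
  its projections of rank $r$ have a common range $Y$. Then $Y$ has a
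  basis of pairwise disjoint positive vectors $x_1,\dots,x_r$ such that
  every non-zero $S\in\iS$ satisfies
  \[
    Sx_i=c(S)\,x_{\pi_S(i)},\qquad i=1,\dots,r,
  \]
  with a scalar $c(S)>0$ and a permutation $\pi_S$. The permutations
  $\pi_S$ form a transitive group, and the common eigenvector
  $x_0=x_1+\dots+x_r$ is quasi-interior.
\end{theorem}

\begin{proof}
  By Lemma~\ref{group}, every operator of rank $r$ in $\iS$ has range
  $Y$. Fix one such operator $T$. Given $0\ne S\in\iS$, choose
  $A\in\iS^1$ with $SAT\ne0$. Both $AT$ and $SAT$ have rank $r$, hence
  range $Y$. Therefore $SY=Y$, and $S_{|Y}=c(S)\widehat S$ with
  $\widehat S$ in the compact group $\iG$ of Lemma~\ref{group}.

  Call $0<u\in Y$ \term{extremal} if every $w\in Y$ with $0\le w\le u$
  is a multiple of $u$. The closed cone $Y\cap X_+$ contains $T(X_+)$,
  so it spans $Y$. By Minkowski's theorem, the extremal vectors span
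  $Y$ as well. Since $\iG$ is a group of positive operators on $Y$, it
  maps extremal vectors to extremal vectors.

  We claim that \emph{non-proportional extremal vectors $u$ and $v$
    are disjoint in~$X$}. Let $A\in\iS^1$ with $TA\ne0$. On $Y$, the
  operator $TA$ is a positive multiple of a member of $\iG$, so $TAu$
  and $TAv$ are non-proportional extremal vectors. The vector
  $TA(u\wedge v)$ lies in $Y\cap X_+$ and is dominated by both of them,
  so it is zero. Thus $TA(u\wedge v)=0$ for all $A\in\iS^1$, and
  $u\wedge v=0$ by Lemma~\ref{irr}.

  Now fix an extremal vector $u$ and consider its orbit $\iG u$. If
  $gu=\lambda hu$ with $g,h\in\iG$, then $\lambda>0$ and
  $\lambda^nu=(h^{-1}g)^nu\in\iG u$ for all $n\in\mathbb Z$, so
  $\lambda=1$ by compactness. Distinct points of the orbit are
  therefore non-proportional. By the claim they are pairwise disjoint,
  hence linearly independent. So $\iG u=\{x_1,\dots,x_m\}$ with $m\le
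  r$, and $\iG$ permutes these vectors transitively.

  Their sum $x_0$ is a common eigenvector of $\iS$. The ideal it
  generates is thus invariant, hence dense; that is, $x_0$ is
  quasi-interior. In particular, no extremal vector is disjoint from
  all the $x_i$. By the claim, every extremal vector is a multiple of
  some $x_i$. Hence the $x_i$ span $Y$ and $m=r$. It follows that $\iG$
  is finite, so it consists of the operators $\widehat S$ themselves,
  and the $\pi_S$ form a transitive group.
\end{proof}

\subsection*{Commutative semigroups}

\begin{theorem}[\cite{GT}]\label{comm}
  Let $\iS$ be a commutative ideal irreducible semigroup of positive
  operators on $X$ which contains a non-zero compact operator or a
  peripherally Riesz operator. Then $\Rplus\iS$ satisfies the
  hypotheses of Theorem~\ref{main}. In particular,
  $r=\minrank\Rplus\iS$ is finite, and there are pairwise disjoint
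  $x_1,\dots,x_r>0$ which every non-zero $S\in\iS$ permutes up to a
  positive scalar factor.
\end{theorem}

\begin{proof}
  The semigroup $\Rplus\iS$ is again positive, commutative, and ideal
  irreducible, so we may assume that it equals $\iS$. By
  Lemma~\ref{compact} and Riesz's theorem, $\iS$ contains a
  peripherally Riesz operator in either case. Hence $r<\infty$ by
  Lemma~\ref{riesz}. Given projections $P,Q\in\iS$ of rank $r$, choose
  $A\in\iS^1$ with $PAQ\ne0$. The range of $PAQ=QAP$ has dimension at
  least $r$ and lies in both $\Range P$ and $\Range Q$. So $\Range
  P=\Range Q$.
\end{proof}

\begin{remark}
  In \cite[Corollary~4.6]{GT} it is also shown, without commutativity,
  that an $\Rplus$-closed ideal irreducible semigroup containing a
  non-zero compact operator has finite minimal rank. That separate
  fact follows from Drnov\v sek's theorem and Lemma~\ref{riesz}. We
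  have not used it, and we do not claim a new proof of it.
\end{remark}

\section{An application to singly generated semigroups}
\label{sec:single}

Determinants also give a quick route to \cite[Theorem~7.1]{GT}.

\begin{corollary}
  Let $T$ be a positive, ideal irreducible, peripherally Riesz operator
  with $\rho(T)=1$. Put $T_1=T_{|X_1}$ and $r=\minrank\Rplus T$. Then
  $X_1$ has a basis of $r$ disjoint positive vectors which $T$ permutes
  cyclically. The operators $\lim_jb_jT^{n_j}$ with $b_j\ge0$ and
  $n_j\to\infty$ are exactly the operators $cT_1^k\oplus0$ with $c\ge0$
  and $0\le k<r$.
\end{corollary}

\begin{proof}
  By Theorem~\ref{comm}, we may apply Theorem~\ref{main} to $\Rplus T$;
  we keep its notation. If $F$ is the operator from Lemma~\ref{riesz},
  then $Y=FY\subseteq X_1$. So $c(T)$ is a positive eigenvalue of
  $T_1$, whence $c(T)=1$ and $Tx_0=x_0$.

  Write a non-zero $S\in\Rplus T$ as $\lim_jb_jT^{n_j}$ with $b_j\ge0$
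  and $n_j\ge1$. Evaluating at $x_0$ gives $b_j\to c(S)>0$. Since
  $\abs{\det T_1}=1$, it follows that $\det S_{|X_1}\ne0$, so
  $X_1\subseteq\Range S$. Choosing $S$ of rank $r$, we get $X_1=Y$.

  Thus $T_1$ permutes the basis $x_1,\dots,x_r$ and has only finitely
  many distinct powers. Every $\widehat S=\lim_jT_1^{n_j}$ is one of
  these powers, so by transitivity $T_1$ is a cycle of length $r$. If
  $n_j\to\infty$, then $S$ vanishes on $X_2$, because $(b_j)$ is
  bounded and $(T_{|X_2})^n\to0$. Conversely, $cT^{jr+k}\to
  cT_1^k\oplus0$ as $j\to\infty$.
\end{proof}

\end{document}
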